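\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\frac}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\crit}{\textup{crit}}
\newcommand{\conf}{\textup{conf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Classification of the global solutions of semilinear generalized
Tricomi equations with large data}
\author{Claude}
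\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of all global finite-energy solutions
of $\p_t^2u-t^m\Delta u=|u|^p$ with compactly supported data, where
$x\in\R^n$, $n\ge3$, $m\ge1$, and $p_{\conf}(m,n)<p<\f{n+2}{n-2}$. Nothing
is assumed about the size, sign, or symmetry of the data. We show that the
equation has exactly one positive self-similar solution with the natural
vanishing rate at the light cone, and that every global solution either
decays faster than this one and scatters, or converges to it after
rescaling. For $p\le\f n{n-2}$ and a positive initial time, we also show
that the data of the second kind separate the scattering data from those
which lead to blowup in finite time.
\end{abstract}

\noindent
\textbf{Keywords.} Generalized Tricomi equation, large data, self-similar
solution, scattering, blowup threshold, hyperbolic space.

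\noindent
\textbf{2020 Mathematics Subject Classification.} 35L71, 35L80, 35B40, 35C06.

%% -------------------------------------------------------------------

\section{Introduction}

This paper deals with solutions of arbitrary size of the semilinear
generalized Tricomi equation
\begin{equation}\label{equ:main}
\left\{\enspace
\begin{aligned}
&\p_t^2u-t^m\Delta u=|u|^p, && t>t_0,\ x\in\R^n,\\
&u(t_0,\cdot)=u_0,\quad \p_tu(t_0,\cdot)=u_1.
\end{aligned}
\right.
\end{equation}
Throughout, $n\ge3$, $m\in\N=\{1,2,\dots\}$, $t_0\ge0$, and the data
$(u_0,u_1)\in H^1(\R^n)\times L^2(\R^n)$ are real and supported in
$\{|x|\le M\}$. We write $\phi(t)=\f2{m+2}\,t^{\f{m+2}2}$. A
\emph{solution} on $[t_0,T)$ is a distributional solution which is
supported in $\{|x|\le M+\phi(t)\}$ and satisfies
\begin{equation}\label{equ:class}
u\in C([t_0,T),H^1)\cap C^1([t_0,T),L^2),\qquad
|u|^p\in L^1_{\rm loc}([t_0,T),L^2).
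\end{equation}
It is \emph{global} if $T=\infty$. The last condition in \eqref{equ:class}
is automatic for $p\le\f n{n-2}$. Our goal is to find all possible
behaviors of a global solution as $t\to\infty$ in the range
\begin{equation}\label{equ:range}
p_{\conf}(m,n)=\f{(m+2)n+6}{(m+2)n-2}<p<\f{n+2}{n-2},
\end{equation}
that is, for all superconformal and energy-subcritical powers.

\medskip

Three groups of earlier results are relevant. The first concerns
\eqref{equ:main} itself. Following the work of Yagdjian \cite{Yag1}, He,
Witt, and Yin \cite{HWY1,HWY2,HWY3} identified the critical exponent
$p_{\crit}(m,n)<p_{\conf}(m,n)$ as the positive root of
\[
\left((m+2)\f n2-1\right)p^2+\left((m+2)\left(1-\f n2\right)-3\right)p-(m+2)=0.
\]

\begin{known}[\cite{HWY1,HWY2,HWY3}]\label{thmA}
Let $t_0=0$ and $u_0,u_1\in C_0^\infty(\R^n)$.
\begin{enumerate}[{\rm (i)}]
\item For $1<p\le p_{\crit}(m,n)$, there is no global solution if $u_0$
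and $u_1$ are nonnegative and neither vanishes identically.
\item For $p_{\crit}(m,n)<p\le\f{(m+2)(n-2)+6}{(m+2)(n-2)-2}$, there is a
global weak solution if $u_0$ and $u_1$ are small enough.
\end{enumerate}
\end{known}

This theory has since been extended to equations of Euler--Poisson--Darboux
type; see \cite{LPT,LiYin,LiGuo} for recent work. Self-similar solutions of
Tricomi-type equations were studied in \cite{Yag2}. The global existence
results in these papers are perturbative. For $p>p_{\crit}(m,n)$, small data
give global solutions and suitable large data give blowup, but to our
knowledge nothing has been known about what lies in between.

\smallskip

The second group concerns the focusing wave equation, which corresponds to
$m=0$. Self-similar solutions were analyzed by Kavian and Weissler
\cite{KW}. For the radial cubic equation in three dimensions, Bizo\'n and
Zengino\u{g}lu \cite{BZ} found numerically that the borderline between decay
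and blowup is governed by the self-similar solution $\sqrt2/t$, and
Donninger and Zengino\u{g}lu \cite{DZ} constructed a manifold of solutions
near it with the same rate of decay. We know of no classification of all
global solutions without symmetry in the superconformal, energy-subcritical
range.

\smallskip

The third group concerns dissipative equations, where classifications do
exist. Kavian \cite{Kav} described the rapidly decaying global solutions of
the semilinear heat equation in terms of self-similar solutions. Burq,
Raugel, and Schlag \cite{BRS} proved that radial global solutions of the
focusing damped Klein--Gordon equation converge to equilibria.

\smallskip

We show that \eqref{equ:main}, although it is hyperbolic and time
reversible, admits a classification of this kind. Set
\begin{equation}\label{equ:nu}
\nu=\f n2-\f1{m+2}-\f4{(m+2)(p-1)},
\end{equation}
so that $\nu>0$ if and only if $p>p_{\conf}(m,n)$. Let $B$ be the open unit
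ball of $\R^n$.

\begin{theorem}[The self-similar solution]\label{thm1.1}
Assume \eqref{equ:range}. There is exactly one function $U\in C^2(B)$ such
that $U(y)/(1-|y|^2)^\nu$ lies between two positive constants and
\[
t^{-\f2{p-1}}\,U\!\left(\f x{\phi(t)}\right)
\]
solves $\p_t^2u-t^m\Delta u=|u|^p$ in the cone $\{t>0,\ |x|<\phi(t)\}$.
This function is radial.
\end{theorem}

We extend $U$ by zero outside $B$. The following is our main result.

\begin{theorem}[Classification of global solutions]\label{thm1.2}
Assume \eqref{equ:range}, and let $u$ be any global solution of
\eqref{equ:main}. Then exactly one of the following holds as $t\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item For every $\eta<\nu$,
\[
\bigl\|t^{\f2{p-1}}u(t,\phi(t)\,\cdot\,)\bigr\|_{L^2(\R^n)}
=O\bigl(\phi(t)^{-\eta}\bigr).
\]
Moreover, $u$ scatters: with $\tau=\phi(t)$, there is a finite-energy
solution $w_+$ of $\p_\tau^2w_+-\Delta w_+=0$ such that
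$\|\nabla_{\tau,x}(t^{m/4}u-w_+)\|_{L^2(\R^n)}\to0$.
\item $u$ is asymptotically self-similar with profile $U$:
\[
\bigl\|t^{\f2{p-1}}u(t,\phi(t)\,\cdot\,)-U\bigr\|_{L^2(\R^n)}\to0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The limit in (ii) is the same for all data and contains no free parameter.
The proof gives convergence in the energy norm on hyperboloids; see
\eqref{equ:conv}.
\end{remark}

We next show that (ii) occurs, and that it describes the transition from
scattering to blowup. Let $t_0>0$ and $p\le\f n{n-2}$. Let $X_M$ be the
space of data in $H^1\times L^2$ supported in $\{|x|\le M\}$. Since
$u\mapsto|u|^p$ is Lipschitz from bounded subsets of $H^1$ to $L^2$, each
element of $X_M$ determines a unique maximal solution, which depends
continuously on the data. By Theorem~\ref{thm1.2}, $X_M$ is the disjoint
union of three sets: $\mathcal S$, where (i) holds; $\mathcal T$, where (ii)
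holds; and $\mathcal B$, where the solution blows up in finite time.

\begin{theorem}[The threshold for blowup]\label{thm1.3}
Let $t_0>0$ and $p_{\conf}(m,n)<p\le\f n{n-2}$. Then $\mathcal S$ and
$\mathcal B$ are nonempty and open in $X_M$. Hence their boundaries lie in
$\mathcal T$, and every continuous path from $\mathcal S$ to $\mathcal B$
meets $\mathcal T$. In particular, if $(u_0,u_1)\in X_M$, $\int u_0\,dx>0$,
and $\int u_1\,dx\ge0$, then there is $\la_*\in(0,\infty)$ such that
$\la(u_0,u_1)\in\mathcal S$ for $0\le\la<\la_*$ and
$\la_*(u_0,u_1)\in\mathcal T$.
\end{theorem}

\begin{remark}
The range of $p$ in Theorem~\ref{thm1.3} is nonempty if $m\ge2$ or $n\le5$.
Theorem~\ref{thm1.2} holds in the whole range \eqref{equ:range} and allows
the degenerate initial time $t_0=0$.
\end{remark}

\begin{remark}
We do not treat $p_{\crit}(m,n)<p\le p_{\conf}(m,n)$, where the damping
found below vanishes or has the wrong sign, nor $p\ge\f{n+2}{n-2}$. We also
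do not prove that $\mathcal T$ is a manifold.
\end{remark}

Let us describe the proofs. We foliate the support of $u$ by hyperboloids,
as Tataru \cite{Tat} did for small solutions of the wave equation. After
rescaling, \eqref{equ:main} becomes a Klein--Gordon equation on hyperbolic
space with the damping term $2\nu\,\p_sv$, up to exponentially small linear
terms. For $m\ge1$, the nonlinearity carries a weight that decays at
infinity. This gives compactness without any symmetry assumption, and it has
no counterpart for $m=0$.

To bound global solutions we use the concavity method of Levine \cite{Lev},
in the spirit of Cazenave \cite{Caz} and Merle and Zaag \cite{MZ}, with a
correction of the energy similar to that of Hamza and Zaag \cite{HZ}. The
dissipation then forces convergence to an equilibrium. For $m=0$, positive
equilibria were classified by Mancini and Sandeep \cite{MS}. For $m\ge1$ the
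equation also contains a potential whose monotonicity is wrong for the
method of moving planes \cite{GNN}. We trade it for a drift term and
maximize over the position of the plane as well as over the point.
Uniqueness of radial equilibria follows from a Pohozaev function, by the
method of Kabeya and Tanaka \cite{KT} and Shioji and Watanabe \cite{SW}.

\medskip

The plan of the paper is the following. In \S2, we pass to hyperbolic space.
Theorems~\ref{thm1.1}, \ref{thm1.2}, and \ref{thm1.3} are proved in \S3,
\S4, and \S5, respectively.

%% -------------------------------------------------------------------

\section{Self-similar variables for the generalized Tricomi operator}

From now on \eqref{equ:range} is assumed. Set
\[
\mu=\f m{m+2},\quad \rho=\f{n-1}2,\quad b=\f{\mu(p+3)}2,\quad
c_0=\f{\mu(2-\mu)}4,\quad \gamma=\f{2-b}{p-1}.
\]
Then $b>0$, $c_0>0$, and
\begin{equation}\label{equ:nu2}
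\nu=\rho-\gamma=\rho+\f\mu2-\f{2(1-\mu)}{p-1}.
\end{equation}
With $\tau=\phi(t)$, $c_*=\bigl(\f2{m+2}\bigr)^{b/(p-1)}$, and
$w=c_*t^{m/4}u$, the equation in \eqref{equ:main} becomes
\begin{equation}\label{equ:w}
\Box w+c_0\tau^{-2}w=\tau^{-b}|w|^p,\qquad \Box=\p_\tau^2-\Delta.
\end{equation}

Let $\HH^n=\{\xi=(\cosh r,\omega\sinh r)\colon r\ge0,\ \omega\in\mathbb
S^{n-1}\}$ be hyperbolic space, with volume element $dV$, and put
\[
z=\f1{\cosh r},\qquad A=-\Delta_\HH+\nu^2-\rho^2+c_0z^2.
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the
scalar product of $L^2(\HH^n)$. Since $-\Delta_\HH\ge\rho^2$, we have
\begin{equation}\label{equ:coer}
\|v\|_H^2:=\langle Av,v\rangle\ge\nu^2\|v\|^2,
\end{equation}
and $\|\cdot\|_H$ is an equivalent norm on $H=H^1(\HH^n)$. Recall that
$H\subset L^q(\HH^n)$ for $2\le q\le\f{2n}{n-2}$. Define
\[
P(v)=\int_{\HH^n}z^b|v|^pv\,dV,\qquad
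J(v)=\f12\|v\|_H^2-\f{P(v)}{p+1}.
\]
As $z^b\to0$ at infinity and $p+1<\f{2n}{n-2}$, Rellich's theorem gives
\begin{equation}\label{equ:compact}
v_j\rightharpoonup v\ \text{ in }H\quad\Longrightarrow\quad
\int_{\HH^n}z^b|v_j-v|^{p+1}\,dV\to0.
\end{equation}

Let $L=M+1$ and $\theta=\tau+L$. Then $w$ is supported in
$\{|x|\le\theta-1\}$. In the cone $\{|x|<\theta\}$ we use the coordinates
$(s,\xi)\in\R\times\HH^n$ and the unknown $v$ given by
\begin{equation}\label{equ:v}
(\theta,x)=e^s\xi,\qquad w=e^{-\gamma s}g\,v,\qquad
g=\Bigl(\f\tau\theta\Bigr)^{\f b{p-1}}=(1-Le^{-s}z)^{\f b{p-1}}.
\end{equation}
Note that $e^s=\theta z$, $dx\,d\tau=e^{(n+1)s}dV\,ds$, and
\begin{equation}\label{equ:supp}
e^{2s}=\theta^2-|x|^2\ge\theta\quad\text{on }\operatorname{supp}w.
\end{equation}
Put $\tau_0=\phi(t_0)+1$ and $e^{s_0}=\tau_0+L+1$, so that
$\tau\ge\tau_0+1$ for $s\ge s_0$. Finally, set
\[
N(s)^2=\|v_s\|^2+\|v\|_H^2,\qquad
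E(s)=\f12\|v_s\|^2+J(v),\qquad I(s)=\f12\|v\|^2.
\]

\begin{lemma}\label{lem2.1}
Let $u$ be a global solution. Then $v\in C([s_0,\infty),H)\cap
C^1([s_0,\infty),L^2)$ and
\begin{equation}\label{equ:hyp}
v_{ss}+2\nu v_s+Av=z^b|v|^p+R,\qquad \|R\|\le Ce^{-s}N.
\end{equation}
Here $R$ is the image of $v$ under a linear first-order differential
operator with smooth coefficients, which does not depend on $u$. Moreover,
\begin{align}
E'&=-2\nu\|v_s\|^2+\langle R,v_s\rangle,\label{equ:en}\\
I''+2\nu I'&=\|v_s\|^2-\|v\|_H^2+P(v)+\langle R,v\rangle\notag\\
&=2\|v_s\|^2+\f{p-1}2N^2-(p+1)E+\langle R,v\rangle.\label{equ:vir}
\end{align}
\end{lemma}

\begin{proof}
Since $\Box=e^{-2s}(\p_s^2+2\rho\,\p_s-\Delta_\HH)$, equation \eqref{equ:w}
is equivalent to
\[
(\p_s^2+2\nu\p_s+A)(gv)+c_0z^2\Bigl(\f{\theta^2}{\tau^2}-1\Bigr)gv
=g\,z^b|v|^p.
\]
For $s\ge s_0$, $g$ is bounded below, while $\theta^2/\tau^2-1$ and the
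first two derivatives of $g$ are $O(e^{-s})$. Division by $g$ gives
\eqref{equ:hyp}.

Fix $s_1>s_0$ and let $\tau_1=2e^{2s_1}$. In $\{|x|\le\theta-\f12\}$, the
hyperboloids $\{s=\text{const}\}$ with $s_0\le s\le s_1$ are uniformly
spacelike and lie in $\{\tau\le\tau_1\}$. Let $\tilde w$ be smooth and
supported in this set, and form $\tilde v$ from it by \eqref{equ:v}.
Integrating $\tilde w_\tau\Box\tilde w$ between $\{\tau=\tau_0\}$ and a
hyperboloid yields
\begin{equation}\label{equ:trace}
\sup_{[s_0,s_1]}\bigl(\|\tilde v_s\|+\|\tilde v\|_H\bigr)\le
C(s_1)\left(\sup_{[\tau_0,\tau_1]}
\bigl(\|\tilde w\|_{H^1}+\|\tilde w_\tau\|_{L^2}\bigr)
+\int_{\tau_0}^{\tau_1}\|\Box\tilde w\|_{L^2}\,d\tau\right).
\end{equation}
By \eqref{equ:class}, the mollifications of $w$ converge to $w$ in the norm
on the right. This proves the continuity statement. The energy identity for
the linear operator $\p_s^2+2\nu\p_s+A$ passes to the limit, because the
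sources converge in $L^1_\tau L^2_x$ and the first derivatives converge in
$L^\infty_\tau L^2_x$. For the same reason $|v|^pv_s$ is locally
integrable. Integrating it along the lines $\xi=\text{const}$ gives
\eqref{equ:en}. Pairing \eqref{equ:hyp} with $v$ gives \eqref{equ:vir}.
\end{proof}

\begin{lemma}\label{lem2.2}
There are $\ve_0>0$, $s_*\ge s_0$, and $C$ with the following property. If
$v$ satisfies \eqref{equ:hyp}--\eqref{equ:vir} on $[s',s'')$, where
$s'\ge s_*$, and $N(s')\le\ve_0$, then
\[
N(s)\le CN(s')\,e^{-\nu(s-s')/4},\qquad s'\le s<s''.
\]
If $s''=\infty$, then $N(s)=O(e^{-\eta s})$ for every $\eta<\nu$.
\end{lemma}

\begin{proof}
For $0<\eta<\nu$, let
\[
E_\eta=E+\eta I'+2\eta(\eta-\nu)I
=\f12\|v_s+\eta v\|^2+\f12\Bigl(\|v\|_H^2-\eta(2\nu-\eta)\|v\|^2\Bigr)
-\f{P(v)}{p+1}.
\]
By \eqref{equ:coer} and $|P(v)|\le CN^{p+1}$, $E_\eta$ is comparable to
$N^2$ when $N$ is small. From \eqref{equ:en} and \eqref{equ:vir} we then
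obtain
\[
E_\eta'+2\eta E_\eta=-2(\nu-\eta)\|v_s+\eta v\|^2+\eta\,\f{p-1}{p+1}P(v)
+\langle R,v_s+\eta v\rangle\le C\bigl(N^{p-1}+e^{-s}\bigr)E_\eta.
\]
The choice $\eta=\nu/2$ and a continuity argument give the first claim. If
$s''=\infty$, then $N^{p-1}$ is integrable, and Gronwall's inequality gives
the second.
\end{proof}

%% -------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm1.1}}

We study the equilibria of \eqref{equ:hyp}, that is, the solutions of
\begin{equation}\label{equ:Q}
AQ=z^b|Q|^p,\qquad Q\in H.
\end{equation}
Set $k=\rho+\nu$. A computation in polar coordinates gives, for real $j$,
\begin{equation}\label{equ:Az}
Az^j=\bigl(\nu^2-(j-\rho)^2\bigr)z^j+\bigl(j(j+1)+c_0\bigr)z^{j+2}.
\end{equation}
We write $f\asymp h$ if $f/h$ lies between two positive constants.

\begin{lemma}\label{lem3.1}
Problem \eqref{equ:Q} has a nonzero solution. Every nonzero solution is of
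class $C^2$ and satisfies $Q\asymp z^k$ and $|\nabla_\HH Q|\le Cz^k$.
\end{lemma}

\begin{proof}
By \eqref{equ:compact}, $\int z^b|v|^{p+1}dV$ attains its maximum on
$\{\|v\|_H=1\}$ at some $v\ge0$. A positive multiple of $v$ solves
\eqref{equ:Q}.

Let $Q\ne0$ be any solution. Testing with its negative part shows that
$Q\ge0$. The function $V=z^bQ^{p-1}$ belongs to $L^q$, uniformly on unit
balls, for some $q>n/2$. Local elliptic estimates therefore show that
$Q\in C^2$ and that $Q\to0$ at infinity. By the strong maximum principle,
$Q>0$.

Let $\epsilon=\min\{b,1\}$ and $h_\pm=z^k\pm\f12z^{k+\epsilon}\in H$. Since
$V=o(z^\epsilon)$ at infinity, \eqref{equ:Az} gives
\[
(A-V)h_\pm=\mp\f\epsilon2(2\nu+\epsilon)\,z^{k+\epsilon}+o(z^{k+\epsilon}).
\]
Outside a large ball, $h_+$ is thus a subsolution and $h_-$ a supersolution
for $A-V$. There we also have $V\le\nu^2/2$, so the comparison principle
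holds in $H$ by \eqref{equ:coer}. As $(A-V)Q=0$, we get $ch_+\le Q\le Ch_-$.
The gradient bound follows from local elliptic estimates.
\end{proof}

Given a nonzero solution $Q$, put $W=z^{\mu/2}Q$ and
$\cA=z^{\mu/2}Az^{-\mu/2}$. The potential $c_0z^2$ cancels, and
\begin{equation}\label{equ:W}
\cA W=z^{2\mu}W^p,\qquad
\cA=-\Delta_\HH-\mu\nabla_\HH\log\cosh r\cdot\nabla_\HH
+\nu^2-\Bigl(\rho+\f\mu2\Bigr)^2.
\end{equation}

\begin{lemma}\label{lem3.2}
$W$ depends only on $r$.
\end{lemma}

\begin{proof}
Write the points of $\HH^n$ as $\xi=(\kappa\cosh\sigma,\kappa\sinh\sigma,\xi')$
with $\sigma\in\R$, $\xi'\in\R^{n-1}$, and $\kappa=(1+|\xi'|^2)^{1/2}$. The
metric is $\kappa^2d\sigma^2$ plus a metric in $\xi'$, and
$\cosh r=\kappa\cosh\sigma$. Let $\xi^\la$ be the point obtained from $\xi$
by replacing $\sigma$ with $\sigma^\la=2\la-\sigma$, and let
$W_\la(\xi)=W(\xi^\la)$. The operator
$\cA+\mu\kappa^{-2}\tanh\sigma\,\p_\sigma$ commutes with this reflection.
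Hence
\begin{equation}\label{equ:refl}
\cA W_\la=z(\xi^\la)^{2\mu}W_\la^p
+\mu\kappa^{-2}\bigl(\tanh\sigma+\tanh\sigma^\la\bigr)W_\sigma(\xi^\la).
\end{equation}
For $\la>0$ and $\sigma<\la$, we have $\sigma^\la>\max\{|\sigma|,\la\}$. Thus
$z(\xi^\la)<z(\xi)$ and $\tanh\sigma+\tanh\sigma^\la>0$. Let
\[
\Lambda=\{\la>0\colon W_{\la'}\le W\text{ in }\{\sigma\le\la'\}
\text{ for all }\la'\ge\la\}.
\]

We claim that there is a compact set $K\subset\HH^n$ such that, whenever
$0<\la\notin\Lambda$, one can find $\la'\ge\la$ and $\xi$ with
\begin{equation}\label{equ:claim}
\sigma<\la',\qquad W_{\la'}(\xi)>W(\xi),\qquad \xi,\ \xi^{\la'}\in K.
\end{equation}
Indeed, let $h=z^{\rho+\mu/2}$. By \eqref{equ:Az}, $\cA h\ge\nu^2h$.
Consider $(W_{\la'}-W)/h$ as a function of both $\la'\ge\la$ and
$\xi\in\{\sigma\le\la'\}$. By Lemma~\ref{lem3.1}, it is at most
$Cz(\xi^{\la'})^\nu$, which tends to zero as $(\la',\xi)\to\infty$. So it
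attains a positive maximum at some $(\la',\xi)$, and there $\sigma<\la'$.
Put $D=W_{\la'}-W$. Maximality in $\xi$ gives $\cA D\ge\nu^2D$ at $\xi$.
Maximality with respect to increasing $\la'$ gives
$W_\sigma(\xi^{\la'})\le0$. By \eqref{equ:refl}, it follows that at $\xi$
\[
\nu^2D\le\cA D\le z^{2\mu}\bigl(W_{\la'}^p-W^p\bigr)\le p\,W_{\la'}^{p-1}D.
\]
Therefore $W(\xi^{\la'})^{p-1}\ge\nu^2/p$. This confines $\xi^{\la'}$, and
hence $\xi$, to a fixed ball, which proves the claim.

By the claim, $\Lambda$ contains all large $\la$. Suppose that
$\la_*=\inf\Lambda>0$. Then $\la_*\in\Lambda$ by continuity, and so
$W_\sigma\le0$ in $\{\sigma\ge\la_*\}$. By \eqref{equ:refl}, the
nonnegative function $W-W_{\la_*}$ satisfies $\cA(W-W_{\la_*})>0$ in
$\{\sigma<\la_*\}$. It is therefore positive there, and Hopf's lemma gives
$W_\sigma<0$ on $\{\sigma=\la_*\}$. Take $\la_j\uparrow\la_*$, and let
$(\la_j',\xi_j)$ be as in \eqref{equ:claim}. Then $\la_j\le\la_j'<\la_*$,
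and a subsequence of $\xi_j$ converges to a point $\xi_*$ with
$W_{\la_*}(\xi_*)\ge W(\xi_*)$. So $\xi_*$ lies on $\{\sigma=\la_*\}$. By the
mean value theorem, $W_\sigma>0$ somewhere between $\xi_j$ and its
reflection. Hence $W_\sigma(\xi_*)\ge0$, a contradiction.

Thus $\la_*=0$, and $W_0\le W$ in $\{\sigma\le0\}$. The same holds after
any rotation about the point $r=0$. So $W$ is invariant under all
reflections fixing this point.
\end{proof}

\begin{lemma}\label{lem3.3}
Problem \eqref{equ:Q} has only one nonzero solution.
\end{lemma}

\begin{proof}
Set
\[
\al=\f{2(n-1)}{p+3},\qquad \beta=\f{\al(p-1)}2=n-1-2\al,\qquad
\ell=\f{\beta+\mu}2=\rho+\f\mu2-\al.
\]
Then $0<\al<n-2$. Also $0<\beta<1$, because $p<\f{n+2}{n-2}$. By
\eqref{equ:nu2},
\begin{equation}\label{equ:sign}
\ell-\nu=\f{2(1-\beta-\mu)}{p-1}.
\end{equation}
Let $W$ be a positive radial solution of \eqref{equ:W} as above, and put
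$\Theta=W\sinh^\al r$ and $X=\sinh^2r$. Then \eqref{equ:W} takes the form
\[
a\,\Theta''+\f12a'\Theta'+\Gamma\Theta+\Theta^p=0,\qquad
a=X^\beta(1+X)^\mu,\qquad \Gamma=a\Bigl(B_0-\f{B_1}X\Bigr),
\]
where $'=d/dr$, $B_0=\ell^2-\nu^2$, and $B_1=\al(n-2-\al)>0$. Consequently,
\[
\cP=\f12a\,\Theta'^2+\f12\Gamma\Theta^2+\f{\Theta^{p+1}}{p+1}
\qquad\text{satisfies}\qquad \cP'=\f12\Gamma'\Theta^2.
\]
As $r\to0$, we have $\cP=O(r^{2(n-2-\al)})+O(r^{\al(p+1)})\to0$. As
$r\to\infty$, Lemma~\ref{lem3.1} gives
\begin{equation}\label{equ:asym}
\Theta\asymp e^{-(\ell+\nu)r},\qquad |\Theta'|\le C\Theta,\qquad
a\,\Theta^2\asymp e^{2(\ell-\nu)r}.
\end{equation}

We first show that $\cP>0$ on $(0,\infty)$. One computes
\[
\f{d\Gamma}{dX}=X^{\beta-2}(1+X)^{\mu-1}
\Bigl[(\beta+\mu)B_0X^2+\bigl(\beta B_0+(1-\beta-\mu)B_1\bigr)X
+(1-\beta)B_1\Bigr].
\]
By \eqref{equ:sign}, $B_0$ has the sign of $1-\beta-\mu$. If $\beta+\mu\le1$,
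the bracket is positive, so $\cP$ increases from $0$. If $\beta+\mu>1$, the
bracket changes sign exactly once, from positive to negative. In this case
$\ell<\nu$, so $\cP\to0$ at infinity by \eqref{equ:asym}. In both cases
$\cP>0$.

Now let $W_1$ and $W_2$ be two different solutions. By uniqueness for the
radial initial value problem, we may assume that $W_2(0)>W_1(0)$. Put
$\zeta=W_2/W_1=\Theta_2/\Theta_1$ and
\[
\mathcal X=\zeta^2\cP_1-\cP_2
=\f a2\bigl(\zeta^2\Theta_1'^2-\Theta_2'^2\bigr)
+\f{\Theta_2^2}{p+1}\bigl(\Theta_1^{p-1}-\Theta_2^{p-1}\bigr).
\]
Then $\mathcal X(0+)=0$ and $\mathcal X'=2\zeta\zeta'\cP_1$. With
$f=\sinh^{n-1}r\cosh^\mu r$, equation \eqref{equ:W} also gives
\begin{equation}\label{equ:wron}
\bigl(fW_1^2\zeta'\bigr)'=fz^{2\mu}W_1W_2\bigl(W_1^{p-1}-W_2^{p-1}\bigr).
\end{equation}
Hence $\zeta'<0$ for small $r>0$. Suppose that $\zeta'$ has a first positive
zero $r_1$. By \eqref{equ:wron}, $\zeta(r_1)<1$. Since
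$\Theta_2'=\zeta\Theta_1'$ at $r_1$, this implies $\mathcal X(r_1)>0$. But
$\mathcal X'<0$ on $(0,r_1)$, a contradiction. So $\zeta'<0$ everywhere, and
$\mathcal X$ is negative and decreasing.

Finally, $fW_1^2\asymp e^{-2\nu r}$ at infinity, and $\zeta$ and $\zeta'$
are bounded there. Integrating \eqref{equ:wron} over $(r,\infty)$ gives
$\zeta'=O(z^{2\mu}W_1^{p-1})=O(\Theta_1^{p-1}/a)$. Since
\[
\zeta^2\Theta_1'^2-\Theta_2'^2=-\zeta'\Theta_1(\zeta\Theta_1'+\Theta_2'),
\]
\eqref{equ:asym} shows that $\mathcal X=O(\Theta_1^{p+1})\to0$. This is
again a contradiction.
\end{proof}

From now on, $Q$ denotes the nonzero solution of \eqref{equ:Q}.

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
Identify $\HH^n$ with $B$ by $y=\omega\tanh r$, so that $z^2=1-|y|^2$. Use
\eqref{equ:v} with $L=0$, in which case $g=1$ and $R=0$. Then
$u=t^{-2/(p-1)}U(x/\phi(t))$ corresponds to a function $v$ independent of
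$s$, and
\begin{equation}\label{equ:UQ}
U=c_*^{-1}\Bigl(\f{m+2}2\Bigr)^\gamma z^{-\gamma}v.
\end{equation}
Since $k-\gamma=2\nu$, the condition $U\asymp(1-|y|^2)^\nu$ means that
$v\asymp z^k$. By local gradient estimates, a classical solution of
$Av=z^bv^p$ with this property belongs to $H$. The theorem now follows from
Lemmas~\ref{lem3.1}--\ref{lem3.3}.
\end{proof}

%% -------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm1.2}}

The energy $E$ does not control $N$. The main step is to show that global
existence alone forces $N$ to be bounded.

\begin{lemma}\label{lem4.1}
Let $u$ be a global solution. Then $E(s)$ has a finite limit $E_\infty$, and
\[
\int_{s_0}^\infty\|v_s\|^2\,ds<\infty,\qquad \sup_{s\ge s_0}N(s)<\infty.
\]
\end{lemma}

\begin{proof}
Let $c=\f{p-1}2$ and $Z=I'+2\nu I$. By \eqref{equ:coer}, $|Z|\le C_1N^2$. Fix
$\delta\in(0,1)$ with $\delta C_1\le c/4$, and set $\cE=E-e^{-\delta s}Z$.
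By \eqref{equ:en} and \eqref{equ:vir}, there is $s_1$ such that, for
$s\ge s_1$,
\begin{align}
Z'&\ge2\|v_s\|^2+\f{3c}4N^2-(p+1)\cE,\label{equ:Z}\\
\cE'&\le-2\nu\|v_s\|^2-\f c4e^{-\delta s}N^2+(p+1)e^{-\delta s}\cE.
\label{equ:cE}
\end{align}

We first prove that $\cE\ge0$ on $[s_1,\infty)$. Suppose that $\cE(s_2)<0$,
and put
\[
D=2\nu\int_{s_2}^s\|v_s\|^2,\qquad Y=I+2\nu\int_{s_2}^sI.
\]
By \eqref{equ:cE}, $\cE$ remains negative and $\cE\le\cE(s_2)-D$. Since
$Y'=Z$ and $p+1=2+2c$, \eqref{equ:Z} gives
\[
Y''\ge\Bigl(2+\f{3c}4\Bigr)\bigl(\|v_s\|^2+D\bigr)+(p+1)|\cE(s_2)|.
\]
In particular, $Y'\to\infty$. By the Cauchy--Schwarz inequality,
\[
\bigl(Y'-2\nu I(s_2)\bigr)^2
=\Bigl(\langle v,v_s\rangle+2\nu\int_{s_2}^s\langle v,v_s\rangle\Bigr)^2
\le2Y\bigl(\|v_s\|^2+D\bigr).
\]
Hence $YY''\ge(1+c/4)Y'^2$ for large $s$. Then $Y^{-c/4}$ is positive,
concave, and strictly decreasing on a half-line, which is impossible.

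Thus $\cE\ge0$, and \eqref{equ:cE} together with Gronwall's inequality
yields
\begin{equation}\label{equ:diss}
\sup_{s\ge s_1}\cE+\int_{s_1}^\infty
\bigl(\|v_s\|^2+e^{-\delta s}N^2\bigr)\,ds<\infty.
\end{equation}
By \eqref{equ:en}, $E'$ is integrable, so $E_\infty$ exists.

Next we show that $I$ is bounded. By \eqref{equ:diss}, $I(s)=O(s)$. By
\eqref{equ:Z} and \eqref{equ:coer}, there is a constant $C_2$ such that
$\tilde I=I-C_2$ satisfies $\tilde I''+2\nu\tilde I'\ge c\nu^2\tilde I$. Let
$\la>0$ solve $\la^2+2\nu\la=c\nu^2$. Then
$K=\tilde I'+(2\nu+\la)\tilde I$ satisfies $K'\ge\la K$. If $K$ were
positive at some time, then $K$, and hence $\tilde I$, would grow
exponentially. So $K\le0$, and $I$ is bounded.

Multiply \eqref{equ:Z} by a translate of a fixed cut-off function and
integrate by parts. Since $I$ and $\cE$ are bounded, we find that
$\int_s^{s+1}N^2\le C_3^2$ for all large $s$. So every such interval
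contains a time $s'$ with $N(s')\le C_3$.

Let $s\in[s',s'+2]$. By \eqref{equ:diss}, $\|v(s)-v(s')\|=o(1)$ as
$s'\to\infty$. As long as $N(s)\le C_3+1$, interpolation between $L^2$ and
$L^{2n/(n-2)}$ gives $\|v(s)-v(s')\|_{L^{p+1}}=o(1)$. From
\begin{equation}\label{equ:NE}
N^2=2E+\f2{p+1}P(v)
\end{equation}
we then get $N(s)^2=N(s')^2+o(1)$. By continuity, $N\le C_3+1$ on all of
$[s',s'+2]$ once $s'$ is large. These intervals cover a half-line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
The argument has three parts.

\subsubsection*{Part 1. Convergence on hyperboloids.}

Let $s_j\to\infty$. By Lemma~\ref{lem4.1}, a subsequence of $v(s_j)$
converges weakly in $H$ to some $Q_\infty$. Since
$\int_{s_j}^{s_j+1}\|v_s\|^2\,ds\to0$, we have
$v(s_j+s)\rightharpoonup Q_\infty$ for every $s\in[0,1]$. Fix
$\chi\in C_0^\infty((0,1))$ with $\int\chi=1$. Multiply \eqref{equ:hyp} by
$\chi(s-s_j)$, integrate in $s$, and use \eqref{equ:compact}. This shows
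that $Q_\infty$ solves \eqref{equ:Q}. Treating the first line of
\eqref{equ:vir} in the same way, we obtain
\[
\int\chi(s-s_j)\,\|v(s)\|_H^2\,ds\to P(Q_\infty)=\|Q_\infty\|_H^2.
\]
Hence $E_\infty=J(Q_\infty)$.

By Lemma~\ref{lem3.3}, $Q_\infty$ is $0$ or $Q$, and
$J(Q)=\f{p-1}{2(p+1)}\|Q\|_H^2>0=J(0)$. So $Q_\infty$ is determined by
$E_\infty$, and $v(s)\rightharpoonup Q_\infty$ as $s\to\infty$. By
\eqref{equ:NE} and \eqref{equ:compact}, $N(s)^2\to\|Q_\infty\|_H^2$.
Therefore
\begin{equation}\label{equ:conv}
\|v(s)-Q_\infty\|_H+\|v_s(s)\|\to0,\qquad Q_\infty\in\{0,Q\}.
\end{equation}
If $Q_\infty=0$, then Lemma~\ref{lem2.2} gives
\begin{equation}\label{equ:rate}
N(s)=O(e^{-\eta s})\quad\text{for every }\eta<\nu.
\end{equation}

\subsubsection*{Part 2. Return to the original variables.}

Fix a large $\tau$, and write $x=\theta y$. Then $z^2=1-|y|^2$,
$s=\log(\theta z)$, and $dy=z^{n+1}dV$. Since $n+1-2\gamma=2+2\nu$,
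\begin{equation}\label{equ:flat}
\bigl\|g^{-1}\theta^\gamma w(\tau,\theta\,\cdot\,)
-z^{-\gamma}Q_\infty\bigr\|_{L^2(B)}^2
=\int_{\HH^n}z^{2+2\nu}\bigl|v(\log(\theta z),\xi)-Q_\infty(\xi)\bigr|^2\,dV.
\end{equation}
By \eqref{equ:supp}, $v$ vanishes where $z^2<1/\theta$. That region
contributes at most $\theta^{-1}\|Q_\infty\|^2$. The rest of $\HH^n$ is
covered by the annuli $e^{-i-1}<z\le e^{-i}$ with $0\le i\le\f12\log\theta$.
On the $i$-th annulus, $s$ lies in the unit interval
$\mathcal I_i=[\log\theta-i-1,\log\theta-i]$. By the one-dimensional Sobolev
inequality in $s$, \eqref{equ:flat} is at most
\[
\theta^{-1}\|Q_\infty\|^2+C\sum_{0\le i\le\f12\log\theta}e^{-(2+2\nu)i}
\sup_{s\in\mathcal I_i}\bigl(\|v(s)-Q_\infty\|^2+\|v_s(s)\|^2\bigr).
\]
By \eqref{equ:conv}, this tends to zero. If $Q_\infty=0$, it is
$O(\theta^{-2\eta})$ by \eqref{equ:rate}. Now $g\to1$, $\theta/\tau\to1$,
and dilations are strongly continuous on $L^2(\R^n)$. In view of
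\eqref{equ:UQ}, we obtain (ii) if $Q_\infty=Q$, and the decay estimate in
(i) if $Q_\infty=0$.

\subsubsection*{Part 3. Scattering.}

Let $Q_\infty=0$. By Part~2, $\|w(\tau)\|_{L^2}=O(\tau^{1/2+\nu-\eta})$ for
every $\eta<\nu$. Hence $\tau^{-2}w\in L^1([\tau_0,\infty),L^2)$. Put
\[
q_0=\f{2(n+1)}{n-1},\quad q_1=\f{2(n+1)}{n-2},\quad q=\f{(p-1)(n+1)}2,\quad
\mathcal V=\tau^{-b}|w|^{p-1}=e^{-2s}z^b|v|^{p-1}.
\]
On a slab $\Sigma=[\tau_1,\tau_2]\times\R^n$, let
\[
S=\|\nabla_{\tau,x}w\|_{L^\infty_\tau L^2_x(\Sigma)}+\|w\|_{L^{q_1}(\Sigma)}
+\bigl\||D_x|^{1/2}w\bigr\|_{L^{q_0}(\Sigma)}.
\]
The Strichartz estimates \cite{GV} state that, if $\Box w=f_1+f_2$, then
\[
S\le C\Bigl(\|\nabla_{\tau,x}w(\tau_1)\|_{L^2}+\|f_1\|_{L^1_\tau L^2_x(\Sigma)}
+\bigl\||D_x|^{1/2}f_2\bigr\|_{L^{q_0'}(\Sigma)}\Bigr).
\]
By \eqref{equ:class}, $S$ is thus finite and continuous in $\tau_2$. Take
$f_1=-c_0\tau^{-2}w$ and $f_2=\tau^{-b}|w|^p$. The fractional chain rule
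\cite{CW} gives
\[
\bigl\||D_x|^{1/2}f_2\bigr\|_{L^{q_0'}(\Sigma)}
\le C\,\|\mathcal V\|_{L^{(n+1)/2}(\Sigma)}\,
\bigl\||D_x|^{1/2}w\bigr\|_{L^{q_0}(\Sigma)}.
\]
Consequently,
\begin{equation}\label{equ:S}
S\le C\bigl(1+\|\nabla_{\tau,x}w(\tau_1)\|_{L^2}\bigr)
+C\,\|\mathcal V\|_{L^{(n+1)/2}(\Sigma)}\,S.
\end{equation}

Suppose first that $p\le1+\f4{n-1}$, so that $q\le q_0$. We claim that
\[
\int_{\HH^n}z^{b(n+1)/2}|v|^q\,dV\le C\|v\|_{L^{q_0}}^q\le CN^q.
\]
This is clear if $q=q_0$. If $q<q_0$, it follows from H\"older's inequality,
because $z^j$ is integrable for $j>n-1$, and $\nu>0$ implies
$j=\f{b(n+1)}{2-\rho(p-1)}>n+1$. By \eqref{equ:rate},
\[
\iint\mathcal V^{(n+1)/2}\,dx\,d\tau=\iint z^{b(n+1)/2}|v|^q\,dV\,ds<\infty,
\]
where we integrate over $s\ge s_0$. So for large $\tau_1$, \eqref{equ:S}
bounds $S$ independently of $\tau_2$.

Now let $p>1+\f4{n-1}$, so that $p+1<q<q_1$. By \eqref{equ:rate} with
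$(p+1)\eta>2\nu$,
\begin{equation}\label{equ:pot}
\iint\tau^{-b}|w|^{p+1}\,dx\,d\tau
\le C\int_{s_0}^\infty e^{2\nu s}N^{p+1}\,ds<\infty.
\end{equation}
The energy
\[
\f12\int\bigl(|\nabla_{\tau,x}w|^2+c_0\tau^{-2}w^2\bigr)\,dx
-\f1{p+1}\int\tau^{-b}|w|^pw\,dx
\]
has derivative at most $C\tau^{-b-1}\int|w|^{p+1}dx$, so it is bounded
above. Using \eqref{equ:pot} again, we find a sequence of times
$\tau_1\to\infty$ along which $\|\nabla_{\tau,x}w(\tau_1)\|_{L^2}$ is
bounded. H\"older's inequality between $L^{p+1}$ and $L^{q_1}$ and
\eqref{equ:pot} give
\[
\|\mathcal V\|_{L^{(n+1)/2}(\Sigma)}\le\ve(\tau_1)\,S^{\vartheta},
\]
where $\vartheta>0$ and $\ve(\tau_1)\to0$ as $\tau_1\to\infty$. For a large
$\tau_1$ in our sequence, \eqref{equ:S} and a continuity argument again
bound $S$ independently of $\tau_2$.

In both cases, $f_1\in L^1_\tau L^2_x$ and $|D_x|^{1/2}f_2\in L^{q_0'}$ on
$[\tau_1,\infty)\times\R^n$. By the Strichartz estimates, the Duhamel
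integral of $f_1+f_2$ converges in $\dot H^1\times L^2$ as $\tau\to\infty$.
This gives $w_+$ and finishes the proof of Theorem~\ref{thm1.2}.
\end{proof}

%% -------------------------------------------------------------------

\section{Proof of Theorem~\ref{thm1.3}}

In this section $t_0>0$ and $p\le\f n{n-2}$, so that $p\le3$. Norms without
a subscript now refer to $L^2(\R^n)$.

\begin{lemma}\label{lem5.1}
For all $t_1>t_0$ and $K>0$, there is a constant $C$ such that every global
solution with $\|u_0\|_{H^1}+\|u_1\|\le K$ satisfies
$\|u(t)\|_{H^1}+\|u_t(t)\|\le C$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Set
\[
F=\f12\|u_t\|^2+\f{t^m}2\|\nabla u\|^2-\f1{p+1}\int|u|^pu\,dx,\qquad
I=\f12\|u\|^2,\qquad Y(t)=1+\max_{[t_0,t]}I.
\]
Then $F'=\f m2t^{m-1}\|\nabla u\|^2$ and
\begin{equation}\label{equ:vir2}
I''=\f{p+3}2\|u_t\|^2+\f{p-1}2t^m\|\nabla u\|^2-(p+1)F.
\end{equation}
With $\la=\f m{(p-1)t_0}$, it follows that
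\[
(F-\la I')'\le\la(p+1)(F-\la I')+\la^2(p+1)I'.
\]
Gronwall's inequality and an integration by parts give
\begin{equation}\label{equ:F}
F\le\la I'+CY\quad\text{on }[t_0,t_1+1].
\end{equation}
Let $\Gamma=I'/Y$. We have $I'^2\le2Y\|u_t\|^2$, and $Y'\le I'$ wherever
$I'>0$. So \eqref{equ:vir2} and \eqref{equ:F} imply
\[
\Gamma'\ge\f{p-1}4\Gamma^2-C(\Gamma+1)\ge\f{p-1}8\Gamma^2
\qquad\text{wherever }\Gamma\ge\Gamma_0,
\]
for a large constant $\Gamma_0>\f8{p-1}$. If $\Gamma\ge\Gamma_0$ at some
$t\le t_1$, then $\Gamma$ blows up before $t_1+1$, which is impossible.
Hence $I'\le\Gamma_0Y$ on $[t_0,t_1]$, and $Y$, $I'$, and $F$ are bounded
above there.

Let $\Phi=1+\|u_t\|^2+t^m\|\nabla u\|^2+\|u\|^2$. Integrating
\eqref{equ:vir2} gives $\int_{t_0}^{t_1}\Phi\,dt\le C$. By Sobolev's
inequality and $p\le3$, we have $\Phi'\le C\Phi^{(p+1)/2}\le C\Phi^2$. Thus
$(\log\Phi)'\le C\Phi$, and the lemma follows.
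\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.3}]
By Lemma~\ref{lem5.1} and continuous dependence, a limit of data with global
solutions has a global solution. So $\mathcal B$ is open.

Next, let $u$ have data in $\mathcal S$. By \eqref{equ:conv}, we can choose
$s'\ge s_*$ with $N(s')\le\ve_0/2$, where $s_*$ and $\ve_0$ are as in
Lemma~\ref{lem2.2}. For nearby data in $X_M$, the solution $\tilde u$ exists
up to $\tau=2e^{2s'}+1$ and remains close to $u$ in the norm on the right of
\eqref{equ:trace}. Hence its Cauchy data on $\{s=s'\}$ have norm at most
$\ve_0$.

Solve \eqref{equ:hyp} for $s\ge s'$ with these data. The nonlinearity is
Lipschitz from bounded subsets of $H$ to $L^2(\HH^n)$, so by
Lemma~\ref{lem2.2} the solution is global and tends to zero. By finite speed
of propagation, it is supported in $\{|x|\le\theta-1\}$. Together with
$\tilde u$ in $\{s\le s'\}$, it defines a distributional solution $\hat w$
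of \eqref{equ:w} for all $\tau>\phi(t_0)$, with
$\Box\hat w\in L^2_{\rm loc}$. By uniqueness for the linear wave equation,
$\hat w$ belongs to $C_\tau H^1\cap C^1_\tau L^2$. So $\tilde u$ is global,
and its data lie in $\mathcal S$. Thus $\mathcal S$ is open. It contains
$0$.

Finally, let $\int u_0\,dx>0$ and $\int u_1\,dx\ge0$. As in \cite{HWY1}, we
consider $G(t)=\int u(t,x)\,dx$, here for the data $\la(u_0,u_1)$. By
H\"older's inequality, $G''\ge c|G|^p$ on $[t_0,t_0+1]$, with $c>0$
independent of $\la$. Since $G(t_0)=\la\int u_0\,dx$ and $G'(t_0)\ge0$, the
solution blows up before $t_0+1$ when $\la$ is large. So $\mathcal B$ is
nonempty.

The remaining assertions follow because $\mathcal S$ and $\mathcal B$ are
disjoint open sets whose complement is $\mathcal T$. For $\la_*$, take the
smallest $\la>0$ with $\la(u_0,u_1)\notin\mathcal S$.
\end{proof}

%% -------------------------------------------------------------------

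\begin{thebibliography}{99}

\bibitem{BZ} P.~Bizo\'n and A.~Zengino\u{g}lu, \textit{Universality of global
dynamics for the cubic wave equation}, Nonlinearity \textbf{22} (2009),
2473--2485.

\bibitem{BRS} N.~Burq, G.~Raugel, and W.~Schlag, \textit{Long time dynamics
for damped Klein--Gordon equations}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{50} (2017), 1447--1498.

\bibitem{Caz} T.~Cazenave, \textit{Uniform estimates for solutions of
nonlinear Klein--Gordon equations}, J. Funct. Anal. \textbf{60} (1985),
36--55.

\bibitem{CW} M.~Christ and M.~Weinstein, \textit{Dispersion of small
amplitude solutions of the generalized Korteweg--de Vries equation},
J. Funct. Anal. \textbf{100} (1991), 87--109.

\bibitem{DZ} R.~Donninger and A.~Zengino\u{g}lu, \textit{Nondispersive decay
for the cubic wave equation}, Anal. PDE \textbf{7} (2014), 461--495.

\bibitem{GNN} B.~Gidas, W.-M.~Ni, and L.~Nirenberg, \textit{Symmetry and
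related properties via the maximum principle}, Comm. Math. Phys.
\textbf{68} (1979), 209--243.

\bibitem{GV} J.~Ginibre and G.~Velo, \textit{Generalized Strichartz
inequalities for the wave equation}, J. Funct. Anal. \textbf{133} (1995),
50--68.

\bibitem{HZ} M.A.~Hamza and H.~Zaag, \textit{A Lyapunov functional and
blow-up results for a class of perturbed semilinear wave equations},
Nonlinearity \textbf{25} (2012), 2759--2773.

\bibitem{HWY1} D.~He, I.~Witt, and H.~Yin, \textit{On the global solution
problem for semilinear generalized Tricomi equations, I}, Calc. Var. Partial
Differential Equations \textbf{56} (2017), Art.~21.

\bibitem{HWY2} D.~He, I.~Witt, and H.~Yin, \textit{On the global solution
problem of semilinear generalized Tricomi equations, II}, Pacific J. Math.
\textbf{314} (2021), 29--80.

\bibitem{HWY3} D.~He, I.~Witt, and H.~Yin, \textit{On semilinear Tricomi
equations with critical exponents or in two space dimensions},
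J. Differential Equations \textbf{263} (2017), 8102--8137.

\bibitem{KT} Y.~Kabeya and K.~Tanaka, \textit{Uniqueness of positive radial
solutions of semilinear elliptic equations in $\R^N$ and S\'er\'e's
non-degeneracy condition}, Comm. Partial Differential Equations \textbf{24}
(1999), 563--598.

\bibitem{Kav} O.~Kavian, \textit{Remarks on the large time behaviour of a
nonlinear diffusion equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{4} (1987), 423--452.

\bibitem{KW} O.~Kavian and F.B.~Weissler, \textit{Finite energy self-similar
solutions of a nonlinear wave equation}, Comm. Partial Differential
Equations \textbf{15} (1990), 1381--1420.

\bibitem{LPT} N.-A.~Lai, A.~Palmieri, and H.~Takamura, \textit{A blow-up
result for the semilinear Euler--Poisson--Darboux--Tricomi equation with
critical power nonlinearity}, arXiv:2405.16145.

\bibitem{Lev} H.A.~Levine, \textit{Instability and nonexistence of global
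solutions to nonlinear wave equations of the form
$Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. \textbf{192} (1974),
1--21.

\bibitem{LiYin} Q.~Li and H.~Yin, \textit{Global existence of small data
solutions to 3-D semilinear Euler--Poisson--Darboux equations},
arXiv:2607.04575.

\bibitem{LiGuo} Y.~Li and F.~Guo, \textit{Global existence for the semilinear
regular Euler--Poisson--Darboux--Tricomi equation, II}, arXiv:2610.29623.

\bibitem{MS} G.~Mancini and K.~Sandeep, \textit{On a semilinear elliptic
equation in $\HH^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7}
(2008), 635--671.

\bibitem{MZ} F.~Merle and H.~Zaag, \textit{Determination of the blow-up rate
for the semilinear wave equation}, Amer. J. Math. \textbf{125} (2003),
1147--1164.

\bibitem{SW} N.~Shioji and K.~Watanabe, \textit{A generalized Poho\v zaev
identity and uniqueness of positive radial solutions of
$\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations \textbf{255} (2013),
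4448--4475.

\bibitem{Tat} D.~Tataru, \textit{Strichartz estimates in the hyperbolic space
and global existence for the semilinear wave equation}, Trans. Amer. Math.
Soc. \textbf{353} (2001), 795--807.

\bibitem{Yag1} K.~Yagdjian, \textit{Global existence for the $n$-dimensional
semilinear Tricomi-type equations}, Comm. Partial Differential Equations
\textbf{31} (2006), 907--944.

\bibitem{Yag2} K.~Yagdjian, \textit{The self-similar solutions of the
Tricomi-type equations}, Z. Angew. Math. Phys. \textbf{58} (2007), 612--645.

\end{thebibliography}
\end{document}
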